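\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{2n-1}}
\newcommand{\pk}{\mathfrak{p}_k}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\LVol}{\mathrm{LVol}(C_{\pk})}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A short proof of the semi-classical trace formula at a
non-extremum degenerate critical point.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Camus' theorem on the contribution of a
totally degenerate critical point of real principal type to the
semi-classical trace formula. One $C^1$ change of variables, found by
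solving a scalar equation, replaces the phase by its leading
homogeneous part. The trace then becomes an explicit phase-space
integral, from which both the power law and the logarithmic law are
read off in polar coordinates.
\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudo-differential operator on
$\R^n$, with principal symbol $p_0$, whose spectrum near an energy
$E$ consists of eigenvalues $\lambda_j(h)$. Their distribution at the
scale $h$ is measured by
\begin{equation*}
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}
\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big),\qquad h\to0.
\end{equation*}
For a regular value $E$ of $p_0$ this sum is described by
Gutzwiller's trace formula \cite{GUT}, see for instance Brummelhuis
and Uribe \cite{BU}. Critical values with a non-degenerate Hessian
were treated by Brummelhuis, Paul and Uribe \cite{BPU} and then, for
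larger times, by Khuat-Duy \cite{KhD} and Camus \cite{Cam0}.

Suppose now that at a critical point $z_0$ the Taylor series of
$p_0-E$ begins with a homogeneous polynomial $\pk$ of degree $k>2$.
Camus computed the contribution of $z_0$ in \cite{Cam1} for an
extremum, and in \cite{Cam2} for $\pk$ of real principal type and
$k\geq2n$. The latter theorem is our subject. Its proof covers the
sphere of directions by charts carrying three different normal forms,
and analyzes the model integrals through Mellin transforms,
Bernstein-Sato polynomials and residues at poles of order up to
three. The closest later works are \cite{Cam3}, which obtains complete
expansions in every dimension from the same charts, and \cite{Cam4},
which studies fiber integrals $\int g(\lambda f(x),x)dx$ with a view
to trace formulae, again by charts and residues. For the counting
function at degenerate levels, see Zielinski \cite{Zie}.

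We show that the theorem of \cite{Cam2} needs neither charts nor
complex analysis. A first order WKB approximation and a single change
of variables reduce the contribution of $z_0$, up to an admissible
error, to
\begin{equation*}
\frac{1}{(2\pi h)^n}\int_{|w|<r_0}
\varphi\Big(\frac{\pk(w)}{h}+p_1(z_0)\Big)dw,
\end{equation*}
where $p_1$ is the sub-principal symbol. The change of variables is in
general only $C^1$ at $z_0$. But it is smooth in time and makes the
phase exactly linear in time, so the time integral is just a Fourier
inversion. No information on periodic orbits or on the higher jets of
the flow is required.

The ingredients have classical sources. The change of variables plays
the role of the Morse lemma in \cite{BPU}. It is a case, with a
parameter, of the theorem of Kuiper \cite{Kui} and Kuo \cite{Kuo} on
sufficiency of jets. We prove it by blowing up the origin, as Buchner,
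Marsden and Schecter \cite{BMS} do for their generalized Morse lemma,
and by moving along the gradient, as in Tougeron's implicit function
theorem \cite{Tou}. The point of view of fiber integrals and the
co-area density on the sphere appear in \cite{Cam3,Cam4}.

\section{Hypotheses and main result.}
The setting is that of \cite{Cam2}. The operator $P_h$ is self-adjoint
and $h$-admissible \cite{Rob}. In particular, on $\mathcal{S}(\R^n)$,
\begin{equation*}
P_h=p_0^w(x,hD_x)+hp_1^w(x,hD_x)+h^2R(h),
\end{equation*}
where $R(h)$ is uniformly bounded on $L^2(\R^n)$ and all derivatives
of $p_0,p_1$ are dominated by a tempered weight. We put $z=(x,\xi)$,
fix an energy $E_c$ and assume:

\medskip\noindent
$(H_1)$ \textit{The symbol is real, and
$\{|p_0-E_c|\leq\varepsilon_0\}$ is compact for some
$\varepsilon_0>0$.}

\medskip\noindent
$(H_2)$ \textit{The level $\{p_0=E_c\}$ contains exactly one critical
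point $z_0$, and}
\begin{equation*}
p_0(z_0+w)=E_c+\pk(w)+\Oh(|w|^{k+1}),
\end{equation*}
\textit{with $\pk$ a homogeneous polynomial of degree $k>2$.}

\medskip\noindent
$(H_3)$ \textit{The function
$\hat\varphi(t)=\int e^{its}\varphi(s)ds$ belongs to
$C_0^\infty(\R)$.}

\medskip\noindent
$(H_4)$ \textit{The gradient $\nabla\pk$ has no zero on
$C_{\pk}=\Sph\cap\{\pk=0\}$.}

\medskip
Euler's identity $\theta\cdot\nabla\pk(\theta)=k\pk(\theta)$ and
$(H_4)$ have two consequences. First, $\nabla\pk\neq0$ on the whole of
$\Sph$. Second, $\nabla\pk$ is tangent to $\Sph$ along $C_{\pk}$, so
$0$ is a regular value of $\pk|_{\Sph}$. We denote by $\LVol$ the mass
of the Liouville measure on $C_{\pk}$, that is, of the surface measure
divided by $|\nabla\pk|$.

Let $\Theta\in C_0^\infty(\R)$ be equal to $1$ near $E_c$ and let
$\psi\in C_0^\infty(\R^{2n})$ be equal to $1$ near $z_0$. The
contribution of $z_0$ to the trace formula is
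\begin{equation}\label{def}
\gamma_{z_0}(E_c,h)=\frac{1}{2\pi}\Tr\int_\R e^{itE_c/h}\hat\varphi(t)\,
\psi^w(x,hD_x)\,e^{-itP_h/h}\,\Theta(P_h)\,dt.
\end{equation}
As in \cite{Cam2}, $\psi$ is supported in a sufficiently small
neighborhood of $z_0$. This neighborhood will depend only on $p_0$ and
$\supp(\hat\varphi)$.

\begin{theorem}[Camus]\label{main}
Assume $(H_1)$ to $(H_4)$. If $k>2n$ then, as $h\to0$,
\begin{equation}\label{power}
\gamma_{z_0}(E_c,h)=h^{\frac{2n}{k}-n}\Lambda_{0,k}(\varphi)
+\Oh\big(h^{\frac{2n+1}{k}-n}\log(1/h)\big),
\end{equation}
where the logarithm can be omitted if $k>2n+1$, and
\begin{equation*}
\Lambda_{0,k}(\varphi)=\frac{1}{k(2\pi)^n}\sum_\pm
\int_0^\infty s^{\frac{2n}{k}-1}\varphi(\pm s+p_1(z_0))\,ds
\int\limits_{\Sph\cap\{\pm\pk>0\}}|\pk(\theta)|^{-\frac{2n}{k}}d\theta.
\end{equation*}
If $k=2n$ then
\begin{equation}\label{log}
\gamma_{z_0}(E_c,h)=h^{1-n}\,\frac{\log(1/h)}{2n}\,
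\frac{\hat\varphi(0)\,\LVol}{(2\pi)^n}+\Oh(h^{1-n}).
\end{equation}
\end{theorem}

\begin{remark}\upshape
The remainder in (\ref{power}) is stated in \cite{Cam2} with
$\log^2h$; the sharper form is also in \cite{Cam3}. Formula
(\ref{log}) is printed in \cite{Cam2} with $\log h$ in place of
$\frac{1}{2n}\log(1/h)$, which is a slip of normalization. Indeed, the
last lemma of Section 5 of that paper produces
$\frac{\pi}{n}\lambda^{-1}\log\lambda$ with $\lambda=1/h$, and together
with the factor $1/2\pi$ of (\ref{def}) this gives our constant. The
factor $1/k=1/2n$ is also present in the corresponding formula of
\cite{Cam4}.
\end{remark}

Subtracting a constant from $P_h$ and conjugating it by a phase-space
translation, we assume from now on that $E_c=0$ and $z_0=0$. We fix an
interval $I=[-T,T]$ containing $\supp(\hat\varphi)$, and all estimates
are uniform for $t\in I$. We write $U(t)=e^{-itP_h/h}$ and
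$B_\rho=\{z\in\R^{2n}:|z|<\rho\}$.

\section{Oscillatory representation.}
We use two textbook facts of semi-classical calculus, see
\cite[Chapters II and IV]{Rob} and, for the first one, also
\cite[Chapters 7 and 9]{DS}. Here $\Op$ is the standard (left)
quantization.

\medskip\noindent
\textbf{(A)} For $\psi,\chi\in C_0^\infty(\R^{2n})$ we have, in trace
norm,
\begin{equation*}
\psi^w=\Oh(h^{-n}),\qquad
\Op(\psi)\Op(\chi)^*=(\psi\bar\chi)^w+\Oh(h^{1-n}).
\end{equation*}
\textbf{(B)} Let $a\in C_0^\infty(\R^n)$, and let $S$ be real and
smooth near $\supp(a)$. Put $\zeta=(x,\partial_xS)$ and
$V=(\partial_\xi p_0)(\zeta)$. Then, in $L^2(\R^n)$,
\begin{equation*}
P_h(ae^{iS/h})=e^{iS/h}\Big(p_0(\zeta)+hp_1(\zeta)
-ih\big(V\cdot\partial_x+\tfrac12\mathrm{div}_xV\big)\Big)a+\Oh(h^2).
\end{equation*}
This is uniform when $a$ and $S$ depend smoothly on a parameter in a
compact set and $\supp(a)$ stays bounded.

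\medskip
Since $\varphi\in\mathcal{S}(\R)$ and $\Theta=1$ near $0$, the spectral
theorem gives $\|\varphi(P_h/h)(1-\Theta(P_h))\|=\Oh(h^\infty)$. By (A)
we may therefore remove $\Theta$ from (\ref{def}):
\begin{equation}\label{noTheta}
\gamma_{z_0}(E_c,h)=\frac1{2\pi}\int_\R\hat\varphi(t)\,
\Tr\big(U(t)\psi^w\big)dt+\Oh(h^\infty).
\end{equation}

We compute this trace on plane waves. Set
$\psi_\xi(x)=\psi(x,\xi)e^{ix\cdot\xi/h}$. If $\mathcal{F}_h$ is the
unitary semi-classical Fourier transform, then
$\Op(\psi)\mathcal{F}_h^{-1}$ has the kernel
$(2\pi h)^{-n/2}\psi_\xi(x)$. Let $\chi\in C_0^\infty(\R^{2n})$ be equal
to $1$ on $\supp(\psi)$, and define $\chi_\xi$ in the same way. The
trace of $U(t)\Op(\psi)\Op(\chi)^*$ is the Hilbert-Schmidt scalar
product of $U(t)\Op(\psi)\mathcal{F}_h^{-1}$ and
$\Op(\chi)\mathcal{F}_h^{-1}$. Hence (A) gives
\begin{equation}\label{waves}
\Tr\big(U(t)\psi^w\big)=\frac{1}{(2\pi h)^n}\int_{\R^n}
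\langle U(t)\psi_\xi,\chi_\xi\rangle_{L^2}\,d\xi+\Oh(h^{1-n}).
\end{equation}
An error $\Oh(h^{1-n})$ is admissible in both parts of Theorem
\ref{main}, so the first WKB approximation of $U(t)\psi_\xi$ will
suffice.

\section{Classical dynamics near the critical point.}
We shall use twice the following form of the inverse function theorem.

\medskip\noindent
$(*)$ \textit{If $F:B_\rho\to\R^{2n}$ is $C^1$, $F(0)=0$ and
$\|dF-\Id\|\leq\frac12$, then $|F(w)|\leq\frac32|w|$ and $F$ is a
diffeomorphism onto an open set containing $B_{\rho/2}$.}

\begin{lemma}\label{wkb}
There are $\delta>0$ and a real function
$q\in C^\infty(I\times B_\delta)$, depending only on $p_0$ and $T$, with
\begin{equation}\label{jet}
q(t,z)=\pk(z)+\Oh(|z|^{k+1})
\end{equation}
and the following property. If $\supp(\psi)\subset B_\rho$ with
$\rho\leq\delta/2$, then
\begin{equation}\label{trace}
\Tr\big(U(t)\psi^w\big)=\frac{1}{(2\pi h)^n}\int
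e^{-itq(t,z)/h}a(t,z)\,dz+\Oh(h^{1-n}),
\end{equation}
where $a\in C_0^\infty(I\times B_{2\rho})$ is independent of $h$ and
$a(t,0)=e^{-itp_1(0)}$.
\end{lemma}
\textit{Proof.} As $k>2$, the Hamiltonian field of $p_0$ is
$\Oh(|z|^2)$. Its flow $\Phi_t=(X_t,\Xi_t)$ is thus defined near $0$ for
all $t\in I$, with $\Phi_t(0)=0$ and $d\Phi_t(0)=\Id$. So, if $\delta$
is small, $(*)$ applies on $B_{2\delta}$ to all the maps
\begin{equation*}
K_t(y,\xi)=(X_t(y,\xi),\xi),\qquad t\in I.
\end{equation*}
The method of characteristics then gives a smooth real solution $S$, on
the whole of $I\times B_\delta$, of
\begin{equation*}
\partial_tS+p_0(x,\partial_xS)=0,\qquad S(0,x,\xi)=x\cdot\xi,
\end{equation*}
and $\zeta(t,z):=(x,\partial_xS(t,z))$ equals
$\Phi_t(K_t^{-1}z)=z+\Oh(|z|^2)$. Integrating in time we get
\begin{equation*}
S(t,z)-x\cdot\xi=-tq(t,z),\qquad
q(t,z):=\int_0^1p_0(\zeta(st,z))\,ds,
\end{equation*}
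and (\ref{jet}) follows from $(H_2)$.

With $V=(\partial_\xi p_0)(\zeta)$, let $a$ solve
\begin{equation*}
\partial_ta+V\cdot\partial_xa+
\big(\tfrac12\mathrm{div}_xV+ip_1(\zeta)\big)a=0,\qquad a(0,z)=\psi(z).
\end{equation*}
This is a linear differential equation along the curves
$t\mapsto K_t(w)$, and the solution $a(t,\cdot)$ is supported in
$K_t(\supp(\psi))\subset B_{3\rho/2}$. Since $V=\Oh(|z|^2)$, at $z=0$ the
equation reads $\partial_ta+ip_1(0)a=0$. This gives the value of
$a(t,0)$.

By (B), the function $u_\xi(t,x)=a(t,x,\xi)e^{iS(t,x,\xi)/h}$ satisfies
$(-ih\partial_t+P_h)u_\xi=\Oh(h^2)$ in $L^2$, and $u_\xi(0)=\psi_\xi$.
As $U(t)$ is unitary, Duhamel's formula yields
$U(t)\psi_\xi=u_\xi(t)+\Oh(h)$ in $L^2$, uniformly in $\xi$. We insert
this in (\ref{waves}), with $\chi=1$ on $B_\delta$. Only a bounded set
of $\xi$ contributes, and we obtain (\ref{trace}).\fin

\section{A single normal form for the phase.}
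Below $w=r\theta$, with $r\geq0$ and $\theta\in\Sph$.

\begin{lemma}\label{nf}
There are $r_0\in\,]0,\delta/2[$ and $C^1$ diffeomorphisms $\kappa_t$,
$t\in I$, from $B_{r_0}$ onto open subsets of $B_\delta$ containing
$B_{r_0/2}$, such that
\begin{equation}\label{straight}
q(t,\kappa_t(w))=\pk(w).
\end{equation}
Moreover $\kappa_t(r\theta)$ and $(d\kappa_t)(r\theta)$ are smooth
functions of $(t,r,\theta)\in I\times[0,r_0]\times\Sph$, equal to $0$
and $\Id$ respectively when $r=0$.
\end{lemma}
\textit{Proof.} By (\ref{jet}) and Taylor's formula,
$Q(t,r,v)=r^{-k}q(t,rv)$ extends smoothly to $|r|<\delta/2$, $|v|<2$,
with $Q(t,0,v)=\pk(v)$. Consider the equation
\begin{equation*}
Q\big(t,r,\theta+\sigma\nabla\pk(\theta)\big)=\pk(\theta)
\end{equation*}
for the real unknown $\sigma$. It holds at $r=\sigma=0$, where the
$\sigma$-derivative of the left side is $|\nabla\pk(\theta)|^2>0$. Since
$I\times\Sph$ is compact, the implicit function theorem gives, for all
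$(t,\theta)$ and all small $r$, a unique small solution
$\sigma(t,r,\theta)$. It is smooth and vanishes at $r=0$. Hence
$\sigma\nabla\pk(\theta)=rg(t,r,\theta)$ with $g$ smooth, and we define
\begin{equation*}
\kappa_t(r\theta)=r\theta+r^2g(t,r,\theta).
\end{equation*}
Then $q(t,\kappa_t(r\theta))=r^k\pk(\theta)$, which is
(\ref{straight}). Clearly $d\kappa_t(0)=\Id$, and the identity
$\nabla=\theta\,\partial_r+r^{-1}\nabla_\theta$ shows that
$(d\kappa_t)(r\theta)=\Id+rM(t,r,\theta)$ with $M$ smooth. So $\kappa_t$
is $C^1$, and $(*)$ applies on $B_{r_0}$ if $r_0$ is small.\fin

The only asymptotic estimate we need concerns a regular value of a
function on the sphere.

\begin{lemma}\label{sphere}
Let $f$ be continuous on $\R$, with $|f(s)|\leq C(1+|s|)^{-3}$. Then
$G_f(\lambda)=\int_{\Sph}f(\lambda\pk(\theta))\,d\theta$ is bounded, and
\begin{equation*}
G_f(\lambda)=\frac{\LVol}{\lambda}\int_\R f(s)\,ds+\Oh(\lambda^{-2}),
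\qquad\lambda\to+\infty.
\end{equation*}
\end{lemma}
\textit{Proof.} Boundedness is clear. Since $0$ is a regular value of
$\pk|_{\Sph}$, the image of $d\theta$ under $\pk$ has a smooth density
on some interval $[-\eta,\eta]$. By the co-area formula its value at $0$
is $\LVol$. The set $\{|\pk|>\eta\}$ contributes $\Oh(\lambda^{-3})$, so
\begin{equation*}
G_f(\lambda)=\int_{-\eta}^{\eta}f(\lambda u)
\big(\LVol+\Oh(|u|)\big)du+\Oh(\lambda^{-3}).
\end{equation*}
It remains to put $s=\lambda u$.\fin

\section{Proof of the main result.}
\textbf{Reduction to a phase-space integral.}
Let $\supp(\psi)\subset B_{r_0/4}$. Then $a(t,\cdot)$ is supported in
$B_{r_0/2}$, and for each $t$ we may substitute $z=\kappa_t(w)$ in
(\ref{trace}). With (\ref{noTheta}) and (\ref{straight}) this gives
\begin{equation*}
(2\pi h)^n\gamma_{z_0}(E_c,h)=\int_{B_{r_0}}\frac1{2\pi}\int_\R
e^{-it\pk(w)/h}\hat\varphi(t)\,c(t,w)\,dt\,dw+\Oh(h),
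\end{equation*}
where $c(t,w)=a(t,\kappa_t(w))\det d\kappa_t(w)$. By Lemmas \ref{wkb}
and \ref{nf},
\begin{equation*}
c(t,r\theta)=e^{-itp_1(0)}+r\,b(t,r,\theta),\qquad
b\in C^\infty(I\times[0,r_0]\times\Sph).
\end{equation*}
Put $f_0(s)=\varphi(s+p_1(0))$ and $f_1(s)=(1+s^2)^{-2}$. By Fourier
inversion, the first term of $c$ contributes exactly $f_0(\pk(w)/h)$ to
the time integral. The second contributes $\Oh(|w|f_1(\pk(w)/h))$, by
four integrations by parts in $t$. Therefore
\begin{equation}\label{reduced}
(2\pi h)^n\gamma_{z_0}(E_c,h)=J_0+\Oh(J_1+h),\qquad
J_j=\int_{B_{r_0}}|w|^jf_j\Big(\frac{\pk(w)}{h}\Big)dw.
\end{equation}
In polar coordinates, with $\lambda=r^k/h$, we have for $j=0,1$
\begin{equation}\label{polar}
J_j=\frac1k\,h^{\frac{2n+j}{k}}\int_0^{r_0^k/h}
G_{f_j}(\lambda)\,\lambda^{\frac{2n+j}{k}-1}d\lambda.
\end{equation}

\noindent\textbf{The remainder.}
Lemma \ref{sphere} gives $G_{f_j}(\lambda)=\Oh((1+\lambda)^{-1})$.
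Hence, by (\ref{polar}),
\begin{equation*}
J_1+h=
\begin{cases}
\Oh(h^{\frac{2n+1}{k}})&\text{if }k>2n+1,\\
\Oh(h\log(1/h))&\text{if }k=2n+1,\\
\Oh(h)&\text{if }k=2n.
\end{cases}
\end{equation*}
After division by $(2\pi h)^n$ these are the remainders of Theorem
\ref{main}. By (\ref{reduced}) it remains to compute $J_0$ modulo
$\Oh(h)$.

\medskip\noindent\textbf{The case $k>2n$.}
Extending the integral (\ref{polar}) to $+\infty$ changes $J_0$ by
$\Oh(h^{\frac{2n}{k}}h^{1-\frac{2n}{k}})=\Oh(h)$. The resulting integral
in $(\lambda,\theta)$ converges absolutely, by Lemma \ref{sphere}
applied to $|f_0|$, so we may integrate first in $\lambda$. The set
$C_{\pk}$ has measure zero, and for $\pm\pk(\theta)>0$ we have
\begin{equation*}
\int_0^\infty f_0(\lambda\pk(\theta))\,\lambda^{\frac{2n}{k}-1}d\lambda
=|\pk(\theta)|^{-\frac{2n}{k}}\int_0^\infty
f_0(\pm s)\,s^{\frac{2n}{k}-1}ds.
\end{equation*}
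Thus $J_0=(2\pi)^nh^{\frac{2n}{k}}\Lambda_{0,k}(\varphi)+\Oh(h)$, which
proves (\ref{power}).

\medskip\noindent\textbf{The case $k=2n$.}
Since $\int f_0=\hat\varphi(0)$, Lemma \ref{sphere} gives
\begin{equation*}
J_0=\frac{h}{2n}\int_0^{r_0^k/h}G_{f_0}(\lambda)\,d\lambda
=\frac{h}{2n}\,\hat\varphi(0)\,\LVol\log(1/h)+\Oh(h),
\end{equation*}
which proves (\ref{log}).\fin

\begin{thebibliography}{99}

\bibitem{BPU} R. Brummelhuis, T. Paul and A. Uribe, Spectral estimates
around a critical level, Duke Math. J. 78 (1995), 477--530.

\bibitem{BU} R. Brummelhuis and A. Uribe, A semi-classical trace formula
for Schr\"odinger operators, Comm. Math. Phys. 136 (1991), 567--584.

\bibitem{BMS} M. Buchner, J. Marsden and S. Schecter, Applications of
the blowing-up construction and algebraic geometry to bifurcation
problems, J. Differential Equations 48 (1983), 404--433.

\bibitem{Cam0} B. Camus, A semi-classical trace formula at a
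non-degenerate critical level, arXiv:math/0603456.

\bibitem{Cam1} B. Camus, A semi-classical trace formula at a totally
degenerate critical level, arXiv:math/0610308.

\bibitem{Cam2} B. Camus, Contributions of non-extremum critical points
to the semi-classical trace formula, arXiv:math/0403007.

\bibitem{Cam3} B. Camus, Spectral estimates for degenerate critical
levels, arXiv:math/0503719.

\bibitem{Cam4} B. Camus, Asymptotic approximation of degenerate fiber
integrals, arXiv:math/0503505.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, Spectral asymptotics in the
semi-classical limit, London Math. Soc. Lecture Note Ser. 268, Cambridge
University Press, 1999.

\bibitem{GUT} M. Gutzwiller, Periodic orbits and classical quantization
conditions, J. Math. Phys. 12 (1971), 343--358.

\bibitem{KhD} D. Khuat-Duy, A semi-classical trace formula for
Schr\"odinger operators in the case of a critical energy level, J.
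Funct. Anal. 146 (1997), 299--351.

\bibitem{Kui} N. H. Kuiper, $C^1$-equivalence of functions near isolated
critical points, in: Symposium on Infinite-Dimensional Topology, Ann. of
Math. Studies 69, Princeton University Press, 1972, 199--218.

\bibitem{Kuo} T.-C. Kuo, On $C^0$-sufficiency of jets of potential
functions, Topology 8 (1969), 167--171.

\bibitem{Rob} D. Robert, Autour de l'approximation semi-classique,
Progress in Mathematics 68, Birkh\"auser, 1987.

\bibitem{Tou} J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables,
Springer, 1972.

\bibitem{Zie} L. Zielinski, Sharp semiclassical estimates for the number
of eigenvalues below a degenerate critical level, Asymptot. Anal. 53
(2007), 97--123.

\end{thebibliography}
\end{document}
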